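# Dynamical tunneling and the limits of control: an exponential bound on the lifetime of a driven Morse oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A control field can trap the classical trajectories of a driven Morse oscillator forever behind an invariant torus. I prove that no field with finitely many frequencies can trap a quantum state for longer than $e^{C/\hbar}$. The bound holds for any nonzero field strength, any frequencies and any initial state, even if the control amplitudes and phases are retuned for each $\hbar$.

## I. Introduction

A Kolmogorov–Arnol'd–Moser (KAM) torus of a periodically driven oscillator is a perfect wall for classical trajectories. Quantum states leak through such walls by dynamical tunneling [1]. For any attempt to steer a molecule by reshaping its classical phase space, the size of this leak is a central issue.

Keshavamurthy [2], building on work with Sethi [3], exhibited the difficulty in the driven Morse model of hydrogen fluoride (HF) [4]. A weak second harmonic, designed by the method of Huang, Chandre and Uzer [5], rebuilds a chosen torus and suppresses classical dissociation. The quantum dissociation nevertheless increases slightly, an effect traced to resonance-assisted tunneling. A different second harmonic, which disturbs the 2:1 resonance, does reduce the quantum yield. These are numerical findings for particular fields at one value of $\hbar$, and Ref. [2] leaves the case of more general fields open.

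Could a cleverer field do far better? One could add more colors and tune them to cancel the dominant tunneling paths. Semiclassical theories of tunneling rates [6–8] are approximations and cannot exclude such cancellations.

The closest rigorous results that I know are of two kinds. Burq [9] proved that positive-energy resonances of time-independent Schrödinger operators have widths at least $e^{-C/\hbar}$, however strong the trapping (see also Datchev [10]). That theory uses a conserved energy above threshold, whereas a bound molecule must absorb of order $1/\hbar$ photons to escape. Costin, Lebowitz and Stucchio [11] proved that a $\delta$ well ionizes completely in any trigonometric polynomial dipole field, and Ref. [12] treats Coulomb systems with non-dipole forcing. These results hold at fixed $\hbar$ and do not say how the lifetime depends on it.

In this article I prove a bound of Burq's order for the driven Morse system, with no assumption on the classical dynamics. The idea of continuing the wave function to complex time comes from Ref. [11]. I also use Holmgren's duality argument, Agmon weights [13], and a weight that is singular at the final time, as in Ref. [14]. The new ingredient is a quantitative heat estimate along the complex-time paths on which the repulsive wall moves outward.

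## II. Driven Morse oscillator revisited

Measure length in units of the Morse range $1/\alpha$ and energy in units of the well depth $D_0$. With the linear dipole of Ref. [2], and up to an irrelevant function of time,

$$
H(t)=p^2+V(x)-F(t)x,\qquad V(x)=e^{-2x}-2e^{-x},\qquad F(t)=\sum_{j=1}^N\mathrm{Re}\,(F_je^{-i\omega_jt}). \tag{1}
$$

Here $p=-i\hbar\partial_x$, and $\hbar$ is the effective Planck constant, about $0.042$ for HF. The frequencies $\omega_j>0$ are distinct and need not be commensurate. The sum includes both the drive and the control.

**Theorem.** *Fix the frequencies and a compact set $\mathcal F\subset\mathbb C^N\setminus\{0\}$. For all $R,M>0$ there is a constant $C$ with the following property. For all amplitudes $(F_j)\in\mathcal F$, all $0<\hbar\le1$, every normalized solution of $i\hbar\partial_t\psi=H(t)\psi$, and every $\mathcal T\ge e^{C/\hbar}$,*

$$
\frac1{\mathcal T}\int_0^{\mathcal T}dt\int_{-R}^{R}|\psi(x,t)|^2dx\le e^{-M/\hbar}. \tag{2}
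$$

The set $\mathcal F$ may consist of one fixed drive together with all controls of bounded amplitude at the other frequencies. The control may then depend on $\hbar$ and on the initial state in any way. In particular, the bichromatic fields used for HF in Ref. [2] are covered at their actual strength.

Let $P_\delta$ project on the Morse levels with energy at most $-\delta<0$.

**Corollary.** *(a) The bound (2) also holds for the time average of the bound population $\|P_\delta\psi(t)\|^2$. (b) If the field is periodic, with one-period propagator $\hat U$, there is a constant $C$ such that*

$$
\|(\hat U-e^{i\vartheta})\psi_0\|\ge e^{-C/\hbar} \tag{3}
$$

*for all real $\vartheta$ and all normalized $\psi_0$ with $\|P_\delta\psi_0\|\ge1/2$.*

*Proof.* There are $O(1/\hbar)$ such levels. By Agmon's estimate [13], their eigenfunctions have uniformly bounded norms with the weight $e^{\sqrt\delta(|x|-R_0)_+/2\hbar}$, for some $R_0(\delta)$. Hence $\|1_{|x|>R}P_\delta\|\le e^{-M/\hbar}$ for large $R$, which gives (a). Also $\|xP_\delta\|=O(\hbar^{-1/2})$.

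If the left side of (3) is at most $\epsilon$, then $\|P_\delta\psi\|\ge1/4$ after each of the first $1/(4\epsilon)$ periods. Since $\|P_\delta\psi(t)\|$ changes at a rate $O(\hbar^{-3/2})$, it exceeds $1/8$ for a fraction at least $c\hbar^{3/2}$ of that time. This contradicts (a) if $\epsilon=e^{-C/\hbar}$ with $C$ large. ∎

To prove the theorem I pass to the Kramers–Henneberger frame [15]. Put $\beta(t)=2\sum_j\omega_j^{-2}\mathrm{Re}(F_je^{-i\omega_jt})$, continued as an entire function of $t$, and write

$$
\psi(x,t)=\exp\Big[-\frac i\hbar\Big(\frac{\beta'x}{2}+\frac14\int_0^t\beta'^2\Big)\Big]\,\tilde\psi(x+\beta(t),t). \tag{4}
$$

Since $\beta''=-2F$, the Schrödinger equation becomes $\mathcal L\tilde\psi=0$, where

$$
\mathcal L=\mathcal E-p^2-W,\qquad \mathcal E=i\hbar\partial_t,\qquad W(x,t)=V(x-\beta(t)). \tag{5}
$$

Call $\Psi(x,t)$ *admissible* if it has compact support in $t$, and is continuous in $t$ with values in $H^2$ and $C^1$ with values in $L^2$ on each half-line $x>x_0$.

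**Proposition.** *Given $R,M$, there is a constant $C$, uniform on $\mathcal F$ and in $\hbar\le1$, such that an admissible $\Psi$ with $\|\Psi\|_{L^2(\mathbb R^2)}\le1$ and $\|\mathcal L\Psi\|_{L^2(\mathbb R^2)}\le e^{-C/\hbar}$ satisfies $\|\Psi\|_{L^2([-R,R]\times\mathbb R)}\le e^{-M/\hbar}$.*

This implies the theorem. By density we may take the initial state, after removing the phase in (4), in the domain of $p^2+V$. The propagator of $p^2+V-\beta'p$ preserves that domain [16]. Choose a smooth $0\le\chi_0\le1$, equal to $1$ on $[0,1]$ and supported in $[-1,2]$. Then $\Psi=\chi_0(t/\mathcal T)\tilde\psi/\sqrt{3\mathcal T}$ is admissible and $\|\mathcal L\Psi\|=O(\hbar/\mathcal T)$. Apply the proposition with $R+\sup_{\mathbb R}|\beta|$ and $M+1$.

## III. Dynamical tunneling and control: proof of the bound

The mechanism is as follows. A very long-lived state emits almost no fast fragments, so it is almost analytic in the upper half of the $t$ plane. Along suitable paths in that half-plane the Schrödinger equation becomes a heat equation, and the wall reaches a distance $b\sim e^{\Omega T}$ at height $T$. Diffusion over that distance costs a factor $e^{-cb^2/T\hbar}$, which forces the state to be small in the well.

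Set $f=\mathcal L\Psi$ and $\varepsilon=\|f\|_{L^2(\mathbb R^2)}$, and assume $0<\varepsilon\le1$. I use the following conventions.

- $\|\cdot\|$ is the norm of $L^2(\mathbb R_t)$, and $\|\cdot\|_R$ is that of $L^2([-R,R]\times\mathbb R)$.
- For holomorphic $h$, put $h^\sigma(t)=h(t+i\sigma)=e^{\sigma\mathcal E/\hbar}h$ and $[\![h]\!]_{a,b}^2=\int_a^b\|h^\sigma\|^2d\sigma$.
- $B(\tau)=\sup_{0\le\mathrm{Im}\,t\le\tau}|\beta(t)|$.
- $K$ denotes a constant independent of $\hbar$ and $\Psi$. Constant factors and powers of $1/\hbar$ are absorbed in $e^{K/\hbar}$.
- $\mathcal N$ denotes any quantity bounded by $e^{K/\hbar}\varepsilon^a$ with a fixed $a>0$. The final choice of $C$ makes all such terms as small as needed.

Strip norms are converted to pointwise bounds by the mean-value inequality on discs,

$$
\sup_{D(t,r)}|h|^2\le\frac1{\pi r^2}\int_{D(t,2r)}|h|^2. \tag{6}
$$

It may be integrated along a horizontal line or summed over discs of bounded overlap.

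### A. Closed channels

**Lemma 1.** *Given $R,M_1$, there is $E_0>0$ such that $\|1(\mathcal E<-E_0)\Psi\|_R\le e^{-M_1/\hbar}$ whenever $\varepsilon\le e^{-M_1/\hbar}$.*

*Proof.* Let $\rho(E)=\min\{M_1,(-E-E_1)_+\}$, with $E_1$ to be chosen. For $|x|\le R+2$ we have $W=\sum_\lambda c_\lambda(x)e^{i\lambda t}$ with $\sum|c_\lambda|e^{|\lambda|}\le C_R$. Each exponential shifts $\mathcal E$ by $\hbar|\lambda|$, so $e^{\rho(\mathcal E)/\hbar}We^{-\rho(\mathcal E)/\hbar}$ has norm at most $C_R$ there.

Let $w(x)=e^{-M_1(|x|-R)_+/\hbar}$ for $|x|\le R+1$, decreasing linearly to zero at $|x|=R+2$. Put $u=1(\mathcal E<-E_1)e^{\rho(\mathcal E)/\hbar}\Psi$ and $n=\|wu\|_{R+2}$. Apply $e^{\rho(\mathcal E)/\hbar}$ to $(p^2-\mathcal E)\Psi=-W\Psi-f$ and pair with $w^2u$. Integration by parts gives

$$
E_1n^2\le\hbar^2\|w'u\|_{R+2}^2+C_Rn(n+1)+n\le M_1^2n^2+1+C_Rn(n+1)+n .
$$

For $E_1=M_1^2+2C_R+2$ this forces $n\le1$. Take $E_0=E_1+M_1$. ∎

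### B. Open channels

**Lemma 2.** *There is a decomposition $\Psi=\Theta+v$ with the following properties.*

*(a) Locally uniformly in $x$, $\|v(x)\|+\|(1+|\mathcal E|)^{-1/2}\hbar v_x(x)\|=\mathcal N$.*

*(b) $\Theta(x,\cdot)$ and $\Theta_x(x,\cdot)$ are $L^2$ boundary values of functions holomorphic in $\mathrm{Im}\,t>0$. For $\tau\ge1$,*
$$[\![\Theta(x)]\!]_{1/2,\tau}+[\![\hbar\Theta_x(x)]\!]_{1/2,\tau}\le e^{K/\hbar},$$
*where $K=K(\tau,x)$ is locally bounded.*

*(c) If $x\ge B(\tau)$, one may take $K=C_0\tau$ with an absolute constant $C_0$.*

*Proof.* Let $\Pi=1(\mathcal E\ge1)$, and let $Q=\mathcal E^{1/2}\ge1$ on its range. The traveling-wave amplitudes $u_\pm=\Pi\Psi\pm Q^{-1}\Pi p\Psi$ obey

$$
pu_\pm=\pm Qu_\pm\mp Q^{-1}\Pi(W\Psi+f). \tag{7}
$$

Define $\Theta=(1-\Pi)\Psi+\frac12(u^0_++u^0_-)$, where $u_\pm^0$ solve the Volterra equation

$$
u^0_\pm(x)=\pm\frac i\hbar\int_x^\infty e^{\pm iQ(x-x')/\hbar}Q^{-1}\Pi\,W(x')\Theta(x')\,dx'. \tag{8}
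$$

Conjugation by $e^{\tau\mathcal E/\hbar}$ replaces $W$ by $W^\tau$, which is bounded by $\nu(x)=e^{2(B(\tau)-x)}+2e^{B(\tau)-x}$. Also $\|e^{\tau\mathcal E/\hbar}(1-\Pi)\|\le e^{\tau/\hbar}$. Iteration therefore gives a unique bounded solution, and for every $\tau\ge0$,

$$
\sum_\pm\|e^{\tau\mathcal E/\hbar}u^0_\pm(x)\|\le\frac2\hbar e^{\tau/\hbar}\|\nu\|_{L^2(x,\infty)}\exp\big(\|\nu\|_{L^1(x,\infty)}/\hbar\big).
$$

We have $p(u^0_++u^0_-)=Q(u^0_+-u^0_-)$ and $\int_0^\tau Q^2e^{2\sigma\mathcal E/\hbar}d\sigma\le\frac\hbar2e^{2\tau\mathcal E/\hbar}$. This proves (b) and (c) for $\Pi\Theta$.

For the other part, put $h=e^{\sigma\mathcal E/\hbar}(1-\Pi)\Psi$ with $\sigma\ge1/2$. The equation $\mathcal L\Psi=f$ bounds $h$ and $\hbar^2h_{xx}$ in $L^2([x,x+1]\times\mathbb R)$ by a constant times $(1+\nu(x))e^{\sigma/\hbar}$. Sobolev's inequality in $x$ completes (b) and (c).

For (a), let $d_\pm=u_\pm-u^0_\pm$. Then $v=\frac12(d_++d_-)$, $pv=\frac12Q(d_+-d_-)$, and $d_\pm$ obey (7) with $W\Psi$ replaced by $Wv$. Apply the half-line inequality $\|h'\|_2^2\le2\|h\|_2\|h''\|_2$ at each energy. It shows that $u_\pm$ are bounded in $L^2(\{x>0\}\times\mathbb R)$. Hence $d_\pm$ have norm at most $e^{K/\hbar}$ there.

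So some $x_1\in[x_+,x_++1/\varepsilon]$ has $\|d_\pm(x_1)\|\le e^{K/\hbar}\varepsilon^{1/2}$. Integrate back from $x_1$ to $x$. The source contributes at most $\hbar^{-1}(x_1-x)^{1/2}\varepsilon$, and Gronwall's inequality costs $e^{K/\hbar}$. Thus $\|d_\pm(x)\|=\mathcal N$. ∎

### C. Continuing toward the wall

**Lemma 3.** *Let $\xi$ and $L$ be holomorphic on $D=D(t_0,r)$. Prescribe holomorphic values of $\Phi$ and $\hbar\Phi_x$ on the curve $x=\xi(t)$, with $|\Phi|+|\hbar\Phi_x|\le S$. There is a unique holomorphic solution of $\mathcal L\Phi=0$ on $\mathbb C\times D$ with these data.*

*Suppose that for $t\in D$ and $0\le s\le1$,*
$$|L|\le\ell,\qquad|\xi'+sL'|\le a,\qquad|W(\xi+sL,t)|\le U(s),$$
*where $U\ge1$ is smooth and nondecreasing. Then*

$$
|\Phi(\xi(t_0)+L(t_0),t_0)|\le2S\exp\Big[\frac\ell\hbar\Big(\int_0^1\sqrt U\,ds+a+\frac{2e\ell}r\Big)\Big]. \tag{9}
$$

*The same bound, multiplied by $\sqrt{U(1)}+2e\ell/r$, holds for $\hbar\Phi_x$. The lemma also holds with the sign of $\partial_t$ reversed.*

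*Proof.* Let $\varphi$ and $\chi$ be $\Phi$ and $\hbar\Phi_x$ evaluated at $(\xi+sL,t)$. The equation reads

$$
\hbar\varphi_s=L\chi,\qquad\hbar\chi_s=L\big[W\varphi+i(\xi'+sL')\chi-i\hbar\varphi_t\big]. \tag{10}
$$

Expand in the last term. The zeroth term solves the ordinary differential system without it. The $m$th term has zero data and is driven by $\partial_t$ of the previous one.

Put $\mu=2e\ell/r$ and $k(s)=\sqrt{U(s)}+\mu$, and use the norm $k|\varphi|+|\chi|$. The ordinary differential system increases its logarithm at a rate at most $k'/k+\ell(k+a)/\hbar$. To estimate the $m$th term, shrink the disc $m$ times by $r/m$. By Cauchy's inequality, each of the $m$ ordered integrations in $s$ then carries a factor $\ell m/(r\mu)$. Relative to the bound on the zeroth term, the $m$th is at most

$$
\frac1{m!}\Big(\frac{\ell m}{r\mu}\Big)^m\le2^{-m}.
$$

Summation gives (9). Taking $L$ to be an arbitrary complex constant, and any center in $D$, gives existence. Uniqueness holds because (10) determines all Taylor coefficients in $s$. ∎

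One case will recur. Let $\xi=X$ be a real constant, $L=x_0+\beta(t)-X$ with $x_0$ real, and $y=e^{-x_0}$. The argument of $V$ is then $x_0-(1-s)L$. If $\mathrm{Re}(-L)\ge\ell/2$, we may take

$$
U(s)=1+2y^2e^{-(1-s)\ell},\qquad\text{so that}\qquad\ell\int_0^1\sqrt U\,ds\le\ell+3y. \tag{11}
$$

Now fix a real $X$, to be chosen in Sec. III E. **From here on, $\Phi$ is the solution of $\mathcal L\Phi=0$ in $\mathrm{Im}\,t>0$ with the same Cauchy data as $\Theta$ at $x=X$.**

### D. Comparison with the true wave function

Let $\Gamma$ be either curve $x=x_0$ or $x=x_0+\beta(t)$, and write $\Phi_\Gamma(t)$ and $\Psi_\Gamma(t)$ for the restrictions to it. Lemmas 2 and 3, with $r=1/4$, and (6) give $\|\Phi_\Gamma^\sigma\|\le e^{K/\hbar}$, locally uniformly in $x_0$ and $\sigma\ge1$. For a bounded energy interval $J$ we can therefore define

$$1_J(\mathcal E)\Phi_\Gamma=e^{-\sigma\mathcal E/\hbar}1_J(\mathcal E)\Phi^\sigma_\Gamma,$$

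independently of $\sigma$.

**Lemma 4.** *For bounded $J$, locally uniformly in $x_0$, $\|1_J(\mathcal E)(\Psi_\Gamma-\Phi_\Gamma)\|=\mathcal N$.*

*Proof.* Let $\|h\|=1$, with energy spectrum in $-J$. Then $h$ is entire. Let $Z$ solve $(-\mathcal E-p^2-W)Z=0$ with $Z=0$ and $\hbar Z_x=h$ on $\Gamma$. By Lemma 3 and Cauchy's inequality, $Z$ and its first derivatives have $L^2$ norm at most $e^{K/\hbar}$ on the lines $|\mathrm{Im}\,t|\le1$, for bounded $x$.

The form $\hbar^2(Z\Psi_x-\Psi Z_x)dt-i\hbar Z\Psi\,dx$ has exterior derivative $Zf\,dx\wedge dt$. Integration between $\Gamma$ and $x=X$ gives

$$
\hbar\int h\Psi_\Gamma\,dt=\iint Zf-\hbar^2\int(Z\Psi_x-\Psi Z_x)\big|_{x=X}dt. \tag{12}
$$

The same identity holds for $\Phi$ along $\mathrm{Im}\,t=1$, without the source. The terms at $\mathrm{Re}\,t\to\pm\infty$ vanish along a sequence, being products of $L^2$ functions. At $x=X$ replace the data of $\Phi$ by those of $\Theta$, and move that integral to the real axis.

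The difference of the two identities contains only $\iint Zf$ and the Wronskian of $Z$ with $v$. Both are $\mathcal N$, the latter by Lemma 2(a). Take the supremum over $h$. ∎

**Lemma 5.** *(a) Fix $\eta>0$ and $T\ge2$, and let $\Gamma$ be $x=x_0+\beta(t)$. For all sufficiently large $Y$,*

$$
\int_{-\log2Y}^{-\log Y}[\![\Phi_\Gamma]\!]_{2,T+1}^2\,dx_0\le15\,Te^{\eta Y/2\hbar}+\mathcal N .
$$

*(b) For any $M',\tau$, we have $\|(\Phi-\Theta)^\sigma\|_R\le e^{-M'/\hbar}+\mathcal N$ for $2\le\sigma\le\tau$.*

*Proof.* (a) Put $T'=(T+1)(1+32/\eta)$. For $1\le\mathrm{Im}\,t_0\le T'$, use (9) and (11) with $r=1/4$ and $\ell=|x_0|+O(1)$. As $y\to\infty$, the exponent is $(3y+O(\log^2y))/\hbar$. Hence, for large $Y$ and $Y\le y\le2Y$,

$$\|\Phi_\Gamma^\sigma\|\le e^{8Y/\hbar},\qquad1\le\sigma\le T'.$$

Now let $2\le\sigma\le T+1$, and take $J=[-8Y,\ \eta Y/(4T+4)]$. Comparison with height $T'$ shows that the energies above $J$ contribute at most $1$ to $\|\Phi_\Gamma^\sigma\|$. Comparison with height $1$ does the same for the energies below $J$. Lemma 4 handles $J$ itself, so

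$$\|\Phi_\Gamma^\sigma\|\le e^{\eta Y/4\hbar}\|\Psi_\Gamma\|+2+\mathcal N .$$

Square, integrate, and use $\int\|\Psi_\Gamma\|^2dx_0\le1$.

(b) Take $J=[-E,E]$. Inside $J$ the difference is $\mathcal N$, by Lemmas 2(a) and 4. Outside $J$, comparison with heights $1$ and $\tau+1$ bounds both functions by $e^{(K-E)/\hbar}$. Choose $E$ large. ∎

The coefficient $\eta$ in (a) can be made arbitrarily small. This is how square integrability of $\Psi$ inside the wall is carried over to complex time.

### E. Creating a barrier in complex time

For now fix the field, and let $\Omega$ be its highest frequency with nonzero amplitude. In this subsection $C$ denotes constants independent of $T$, $\hbar$ and $\Psi$. For $\mathrm{Im}\,t\ge0$,

$$
\beta(t)=b_0e^{-i\Omega(t-t_*)}(1+\varrho(t)),\qquad|\varrho(t)|\le Ce^{-\delta_0\mathrm{Im}\,t}, \tag{13}
$$

with $b_0,\delta_0>0$ and $t_*$ real.

Fix $\tau_0\ge4$ so large that, on $\mathrm{Im}\,t\ge\tau_0-3$, the map $t\mapsto t+(i/\Omega)\log(1+\varrho)$ is within $1/20$ of the identity, together with its derivative. For $k\in\mathbb Z$ and $\mathrm{Re}\,z\ge\tau_0-2$, let $\gamma_k(z)$ be the preimage of $t_*+2\pi k/\Omega+iz$. Then

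$$
\beta(\gamma_k(z))=b(z):=b_0e^{\Omega z},\qquad|\gamma_k'/i-1|\le1/10. \tag{14}
$$

For real $z=\tau$ the wall position $b(\tau)$ is real.

**Choice of $X$.** Let $T$ be large, $b=b(T)$ and $r=\theta_0/T$, where $\theta_0$ is fixed below. By (13) there is $C_1$, depending only on $\Omega$, such that $B(T+3r)\le(1+C_1r)b$ and

$$|\beta-b|\le C_1rb,\qquad|\beta'|\le C_1b\qquad\text{on }D(\gamma_k(\tau),r),\quad T-r\le\tau\le T.$$

Choose $X=(1+4C_1r)b$, so that $X-1\ge B(T+3r)$.

Let $S_k$ be the supremum of $|\Theta|+|\hbar\Theta_x|$ at $x=X$ over the discs $D(\gamma_k(\tau),r)$, $\tau_0\le\tau\le T$. For large $T$ the doubled discs lie below height $T+3r$. Lemma 2(c) and (6) give

$$
\sum_kS_k^2\le e^{CT/\hbar}. \tag{15}
$$

**Two local bounds.** Write $\Phi_k(x,\tau)=\Phi(x,\gamma_k(\tau))$ and $y=e^{b(\tau)-x}$. Lemma 3 with constant $L$, $\ell=1$, $a=0$ and $U=3$ gives

$$
|\Phi_k|\le S_ke^{CT/\hbar}\qquad(X-1\le x\le X,\ \ \tau_0\le\tau\le T). \tag{16}
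$$

Next let $T-r\le\tau\le T$ and $x\le X$. Put $x_0=x-b(\tau)$ and $L=x_0+\beta-X$.

- If $x_0\le0$, then (11) applies with $\ell=|x_0|+5C_1rb$.
- If $x_0>0$, the argument of $V$ has nonnegative real part, so we may take $U=3$ and $\ell=10C_1rb$.

In both cases $\ell\le\log_+y+10C_1rb$, and $\hbar$ times the exponent in (9) is at most $3y+2\ell+C_1b\ell+2e\ell^2/r$. The terms containing $\log_+y$ total at most $y+O(b\log b+r^{-2})=y+o(rb^2)$. Therefore, for large $T$,

$$
|\Phi_k|\le2S_ke^{(4y+C_2rb^2)/\hbar}\qquad(x\le X,\ \ T-r\le\tau\le T), \tag{17}
$$

where $C_2\ge1$ depends only on $\Omega$. Fix $\theta_0=1/(128C_2)$.

**The heat estimate.** Along each path,

$$\hbar\partial_\tau\Phi_k=c\,(p^2+y^2-2y)\Phi_k,\qquad c=\gamma_k'/i.$$

By (14), $|c|^2/\mathrm{Re}\,c\le2$ and $\mathrm{Re}\,c\,(y^2-2y)\ge y^2/2-4$. For a real weight $w$ with compact support in $x$, put $m_k(\tau)=\int w^2|\Phi_k|^2dx$. Integration by parts and completion of the square give

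$$
\frac\hbar2m_k'\ge\int\Big[\hbar ww_\tau+\Big(\frac{y^2}2-4\Big)w^2-2\hbar^2w_x^2\Big]|\Phi_k|^2dx. \tag{18}
$$

Take $w=\zeta e^{-g/\hbar}$, where

$$
g=\kappa x+\eta y+\frac{800}{T-\tau}-\Lambda\tau,\qquad
\kappa=\frac b{16T},\quad\eta=\frac1{4+\Omega b},\quad\Lambda=6+4\kappa^2+\frac{800}{r^2}. \tag{19}
$$

The cutoff $\zeta$ is a product of fixed smooth functions of $X-x$ and $y/Y$. It equals $1$ when $x\le X-1$ and $y\le Y$, and vanishes when $x\ge X$ or $y\ge2Y$.

We have $g_x^2\le\kappa^2+y^2/16$ and $g_\tau\le y+800/(T-\tau)^2-\Lambda$. Using $y\le y^2/8+2$, the bracket in (18) is at least

$$
e^{-2g/\hbar}\Big[\zeta^2\Big(\frac{y^2}8+\frac{800}{r^2}-\frac{800}{(T-\tau)^2}\Big)+\hbar\zeta\zeta_\tau-4\hbar^2\zeta_x^2\Big].
$$

Since $m_k(\tau)\to0$ as $\tau\to T$, each $m_k(\tau)$ is at most $2/\hbar$ times the integral of the negative part of this expression against $|\Phi_k|^2$. That part is supported in three regions.

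*Region 1: $T-\tau<r$ and $y<80/(T-\tau)$.* Here $x=b(\tau)-\log y$, $b(\tau)\ge3b/4$, and $\kappa\log y\le y+\kappa\log\kappa$. Combine these with (17) and $5y\le400/(T-\tau)$:

$$
e^{-g/\hbar}|\Phi_k|\le2S_k\exp\Big[\frac1\hbar\Big(-\frac34\kappa b+\Lambda T+C_2rb^2+\kappa\log\kappa-\frac{400}{T-\tau}\Big)\Big].
$$

The first four terms in the exponent sum to

$$\frac{b^2}T\Big(-\frac3{64}+\frac1{64}+\frac1{128}+o(1)\Big)=-\frac{b^2}T\Big(\frac3{128}-o(1)\Big).$$

The last term absorbs the factor $(T-\tau)^{-2}$. It also absorbs the logarithm in the $x$ length of the region, which is at most $Cb+\log_+(80/(T-\tau))$. By (15), the total over $k$ is at most $e^{-b^2/32T\hbar}$ for large $T$.

*Region 2: $X-1\le x\le X$.* Here $-g\le-\kappa b+\Lambda T$. Equations (15) and (16) give the same bound.

*Region 3: $Y\le y\le2Y$.* Here $-g\le\kappa\log2Y-\eta Y+\Lambda T$, and the cutoff terms are $O(b)$. Also $\Phi_k(x,\tau)=\Phi_\Gamma(\gamma_k(\tau))$ for the moving curve with $x_0=-\log y$. By Lemma 5(a) and (6), the total is at most

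$$
\frac{CbT^2}\hbar\exp\Big[\frac1\hbar\Big(2\kappa\log2Y+2\Lambda T-\frac32\eta Y\Big)\Big]+\mathcal N .
$$

With $T$ fixed, choose $Y$ so large that the first term is at most $e^{-b^2/32T\hbar}$.

Thus $\sum_km_k(\tau)\le3e^{-b^2/32T\hbar}+\mathcal N$. For $|x|\le R$ and $\tau_0\le\tau\le\tau_0+1$ we have $\zeta=1$ and $g\le o(b^2/T)$. Consequently

$$
\sum_k\int_{-R}^R|\Phi_k(x,\tau)|^2dx\le e^{-b^2/40T\hbar}+\mathcal N\qquad(\tau_0\le\tau\le\tau_0+1). \tag{20}
$$

### F. Return to real time

Consider the holomorphic function

$$G(z)=\big(\Theta(\cdot,\gamma_k(z))\big)_{k\in\mathbb Z}\in\ell^2\big(L^2(-R,R)\big)$$

on the rectangle $\tau_0-1<\mathrm{Re}\,z<\tau_0+2$, $|\mathrm{Im}\,z|<\pi/\Omega+1$. By Lemma 2(b) and (6), $\|G\|\le e^{K_1/\hbar}$ there. *The constant $K_1$ does not depend on $T$*, because $\Theta$ does not.

On the real segment $[\tau_0,\tau_0+1]$, Eq. (20), Lemma 5(b) with $M'=b^2/T$, and (6) give

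$$\|G\|\le e^{-b^2/100T\hbar}+\mathcal N .$$

Apply the two-constants theorem in the rectangle slit along this segment. There is $\theta\in(0,1)$, depending only on $\Omega$, such that

$$\|G(z)\|\le e^{(K_1-\theta b^2/100T)/\hbar}+\mathcal N\qquad(\tau_0\le\mathrm{Re}\,z\le\tau_0+1,\ \ |\mathrm{Im}\,z|\le\pi/\Omega).$$

The images of this smaller rectangle under the $\gamma_k$ cover the strip $|\mathrm{Im}\,t-\tau_0-\frac12|\le\frac14$, with Jacobians close to $1$. Integrating, we find a height $\sigma\le\tau_0+1$ at which $\|\Theta^\sigma\|_R$ obeys the same bound up to a constant factor.

Take $E_0$ from Lemma 1 with $M_1=M+2$. It too is independent of $T$. Since $\Psi=\Theta+v$,

$$
\|1(\mathcal E\ge-E_0)\Psi\|_R\le e^{E_0(\tau_0+1)/\hbar}\|\Theta^\sigma\|_R+\mathcal N\le e^{(K_2-\theta b^2/100T)/\hbar}+\mathcal N ,
$$

with $K_2$ independent of $T$.

Now $b^2/T\to\infty$ as $T\to\infty$. First choose $T$ so that the first term is at most $e^{-(M+2)/\hbar}$. This fixes $X$ and $\eta$, then $Y$ and the energy windows of Lemma 5. Finally choose $C\ge M+2$ so that $\varepsilon\le e^{-C/\hbar}$ makes $\mathcal N\le e^{-(M+2)/\hbar}$. Adding Lemma 1 gives

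$$\|\Psi\|_R\le3e^{-(M+2)/\hbar}\le e^{-M/\hbar}.$$

It remains to prove uniformity in the field. The form (13) was used only below height $T+2$. Every other estimate used only upper bounds on the amplitudes.

Make the above choices for a reference field, allowing a factor of two in $b_0$ and in the constant in (13). On the bounded strip $0\le\mathrm{Im}\,t\le T+2$, Eq. (13) then holds for all sufficiently close amplitude vectors. This includes those in which a frequency above $\Omega$ acquires a small amplitude. The same $C$ therefore works in a neighborhood of each nonzero amplitude vector. Compactness of $\mathcal F$ completes the proof of the proposition and of the theorem. ∎

## IV. Summary and future outlook

The failure of barrier control seen in Refs. [2,3] reflects a general limit. *A field with finitely many colors may make the classical lifetime infinite, but the quantum lifetime never exceeds $e^{C/\hbar}$.* The proof singles out no resonance and does not require a chaotic region. Weakening one tunneling path can still lengthen the lifetime, as it does in Ref. [2]. By Eq. (3), however, no tuning of bounded control amplitudes reduces the leakage per period faster than exponentially in $1/\hbar$.

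Several questions remain. The constant $C$ is finite but has not been computed or optimized, so the theorem gives no useful numerical lifetime for HF. The order $1/\hbar$ in the exponent is the usual semiclassical expectation for tunneling, but I have not proved a matching lower bound on the lifetime. For autonomous analytic systems, Popov's KAM quasimodes [17] give lower bounds of stretched exponential form.

The argument also uses the linear dipole, the finite number of frequencies and the dissociation continuum. It therefore does not cover the driven double well of Ref. [2]. A natural next case is a pair of coupled Morse oscillators, where tunneling competes with intramolecular energy flow.
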